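\documentclass[10pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{paralist}
\usepackage[text={6.75in,9.5in},centering,letterpaper]{geometry}
\usepackage[comma,square,sort&compress,numbers]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\numberwithin{equation}{section}
\setdefaultenum{(i)}{(a)}{}{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Max}{\mu_\mathrm{Max}}
\DeclareMathOperator{\dist}{dist}
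\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Radial roll patterns with arbitrarily long plateaus in every space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stationary radial solutions of the Swift--Hohenberg equation can consist of concentric rolls that fill a ball of radius $L$ and decay outside of it. For large $L$, such solutions were known to exist only when the space dimension $n$ is close to one, and under hypotheses that had been checked numerically. We prove that they exist in every dimension $n>1$ and for every sufficiently large value of the $L^2$-norm, assuming only an explicit condition on the quadratic coefficient. Their parameter values lie within $\cO(1/L)$ of the Maxwell point, and we find the leading term when $n\geq2$. For a general class of radial systems, again in any dimension, we show that branches with long plateaus are organized by loops of target patterns. Under nondegeneracy assumptions, such a loop generates unbounded curves if its winding number is not zero, and an infinite stack of isolas otherwise.
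\end{abstract}


\section{Introduction}

Patches of a periodic pattern surrounded by a featureless background occur in buckling, convection, optics, and ecology; see \cite{BHL} for a survey. In more than one space dimension, the simplest such structures are radial. They are made of concentric rolls that occupy a ball, whose radius $L$ is called the plateau length. The standard model for them is the Swift--Hohenberg equation
\begin{equation}\label{SH}
U_t=-(1+\Delta)^2U-\mu U+\nu U^2-U^3,\qquad x\in\R^n,
\end{equation}
in which we fix $\nu$ and treat $\mu$ as the bifurcation parameter.

For $n=1$, localized rolls with large $L$ lie on snaking curves or on closed curves, known as isolas. Which case occurs is decided by a loop of fronts between the rolls and the rest state \cite{Beck,Aougab}, and such loops have recently been constructed with computer assistance \cite{BDL}. The snaking curves sweep out a fixed interval around the Maxwell point $\Max$, where rolls and rest state have the same energy. For $n=2,3$, small radial spots and rings bifurcate from $\mu=0$ \cite{Lloyd,McCalla2}, and individual solutions of finite amplitude have been validated in \cite{BHeL,Xie}, the latter in the nonradial case. Numerical continuation \cite{McCalla} shows that the planar radial diagram has three parts: a lower snaking branch, a stack of isolas, and an upper branch that narrows as $L$ grows.

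The closest earlier work is the paper \cite{B} by Bramburger, Altschuler, Avery, Sangsawang, Beck, Carter, and Sandstede, who regard $\eps:=n-1$ as a real parameter in the radial equation. Their main theorem shows that the one-dimensional branches persist for $0<\eps\ll1$ and $L\leq\mathrm{e}^{b/\eps}$. For small $\eps$, they also find a sequence of solutions with $L\to\infty$ near the Maxwell point. For $n=2,3$, they give conditions under which long plateaus can occur only near $\Max$, and they construct solutions on exterior domains $r\geq R$, but these are not continued to the origin. In the application to (\ref{SH}), the hypotheses on rolls and fronts are checked numerically. The survey \cite{BHL} lists as open why the upper branch is connected and whether it ends at a finite height.

Our aim is to remove the restrictions on $\eps$ and $L$. We obtain the following results.
\begin{compactitem}
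\item For every $n>1$ and $27/38<\nu^2\leq40$, equation (\ref{SH}) has a localized radial solution of every sufficiently large $L^2$-norm, with a plateau of rolls of length $L\to\infty$ and with $|\mu-\Max|\leq C/L$. For $n\geq2$, we determine the leading term of $\Max-\mu$ (Theorem~\ref{thm:existence}). No nondegeneracy assumption or numerical input is used.
\item For a general class of systems and every $n>1$, a regular loop of target patterns generates unbounded branches if its winding number is not zero and isolas otherwise. A converse holds as well (Theorem~\ref{thm:branches}).
\item For (\ref{SH}), we find the rate at which these branches collapse onto $\Max$. It changes at $n=2$ (Corollary~\ref{cor:rate}).
\end{compactitem}
The first result shows that the radial bifurcation diagram near $\Max$ does not end at a finite height. The second reduces the connectedness of the upper branch to a property of target patterns at the single value $\mu=\Max$. We do not verify this property for (\ref{SH}), so the connectedness statement remains conditional.

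We prove the first result by minimizing the energy at fixed $L^2$-norm. In one space dimension, Peletier \cite{Peletier} used a constrained problem of this kind to show that buckled struts approach a periodic profile as the constraint grows. The existence and symmetry of periodic minimizers of second-order energies go back to \cite{LM,MPT}, and we include the proofs that we need. Our formula for $\Max-\mu$ is an analogue of the Gibbs--Thomson law, proved for scalar phase transitions in \cite{Luckhaus}. A plateau of rolls has a phase in addition, and we deal with it by inserting and removing a single roll. The second result uses the averaged vector field introduced in \cite{B} and estimates of Shilnikov type \cite{Deng,Schecter}, and it is modelled on the dichotomy in \cite{Beck,Aougab}. That target patterns select a wavenumber was observed in \cite{PM}, and small target patterns were studied in \cite{Scheel}.

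We state our results in \S\ref{s:results} and specialize them to (\ref{SH}) in \S\ref{s:application}. Solutions near $r=0$ are treated in \S\ref{s:origin}, and the one-dimensional energy in \S\ref{s:rolls}. We construct radial pulses in \S\ref{s:construction} and finish the proof of Theorem~\ref{thm:existence} in \S\ref{s:collapse}. Theorem~\ref{thm:branches} and Corollary~\ref{cor:rate} are proved in \S\ref{s:branches}.


\section{Main results}\label{s:results}

\subsection{Radial pulses of every large size}

Fix a real number $n=1+\eps>1$, and write $\Delta=\partial_r^2+\frac{\eps}{r}\partial_r$ and
\[
F_\mu(U):=\frac{\mu U^2}{2}-\frac{\nu U^3}{3}+\frac{U^4}{4},\qquad
W_\mu(U):=\frac{U^2}{2}+F_\mu(U),\qquad
\ell_\mu[U]:=\frac{(U'')^2}{2}-(U')^2+W_\mu(U).
\]
With $V:=(1+\Delta)U$ and $u:=(U,U',V,V')$, stationary radial solutions of (\ref{SH}) satisfy
\begin{equation}\label{radial}
u_1'=u_2,\qquad u_2'=u_3-u_1-\frac{\eps}{r}u_2,\qquad u_3'=u_4,\qquad u_4'=-u_3-F_\mu'(u_1)-\frac{\eps}{r}u_4 .
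\end{equation}
A \emph{radial pulse} is a nonzero solution that is continuous at $r=0$ with $u_2(0)=u_4(0)=0$ and tends to zero as $r\to\infty$. For integer $n$, it is a smooth localized solution of (\ref{SH}) on all of $\R^n$.

The function $\ell_\mu$ is the one-dimensional energy density. Denoting the mean of a periodic function by $\langle\cdot\rangle$, we define
\[
\Max:=\min\{\mu:\ \langle\ell_\mu[U]\rangle\geq0\text{ for all periodic }U\in H^2_\mathrm{loc}(\R)\text{ of any period}\}.
\]
Constant functions show that $\Max\geq2\nu^2/9-1$, and $\Max\leq2\nu^2/9$ because $F_\mu\geq0$ for larger $\mu$. Our only assumption says that the rest state is stable at $\Max$ and that no other constant has zero energy there.

\begin{hypothesis}\label{h:maxwell}
We have $\Max>\max\{0,\,2\nu^2/9-1\}$.
\end{hypothesis}

Lemma~\ref{l:range} shows that this holds for $27/38<\nu^2\leq40$, which includes the value $\nu=1.6$ used in \cite{McCalla,B}. A \emph{Maxwell roll} is a nonzero periodic function $\psi$ with $\langle\ell_{\Max}[\psi]\rangle=0$. We will see in \S\ref{s:rolls} that Maxwell rolls exist, solve (\ref{radial}) with $\eps=0$, and form a compact set. We denote the union of their orbits in $\R^4$ by $\cP$. The energy of an interface between $\psi$ and the rest state is $\sigma(\psi):=\sigma(\max\psi)>0$, where
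\begin{equation}\label{sigma}
\sigma(y):=\inf\Big\{\int_0^\infty\ell_{\Max}[U]\rd x:\ U\in H^2(0,\infty),\ U(0)=y,\ U'(0)=0\Big\}.
\end{equation}
We set
\begin{equation}\label{Lambda}
\Lambda:=\min\Big\{\sigma(\psi)\big(n/\langle\psi^2\rangle\big)^{\eps/n}:\ \psi\text{ is a Maxwell roll}\Big\}>0.
\end{equation}
Finally, let $\cX$ be the space of $U\in H^2_\mathrm{loc}(0,\infty)$ for which $(U'')^2+(U'/r)^2+U^2+U^4$ is integrable against $r^\eps\rd r$. Energy and mass are defined on $\cX$ by
\[
\cE_\mu(U):=\int_0^\infty\Big(\frac{V^2}{2}+F_\mu(U)\Big)r^\eps\rd r,\qquad \cM(U):=\int_0^\infty U^2r^\eps\rd r .
\]

\begin{theorem}\label{thm:existence}
Assume Hypothesis~\ref{h:maxwell} and let $n>1$. There are constants $C,\eta,M_0>0$ so that $\cE_0$ attains its minimum on $\{\cM=M\}$ for each $M\geq M_0$. Every minimizer is a radial pulse of (\ref{radial}) for some $\mu$, and it has a plateau length $L$ with $C^{-1}\leq L/M^{1/n}\leq C$ for which the following is true.
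\begin{compactenum}
\item We have $|u(r)|\leq C\mathrm{e}^{-\eta(r-L)}$ for $r\geq L$. For each $\delta>0$, there are $R$ and $M_1$ so that $\dist(u(r),\cP)<\delta$ for $R\leq r\leq(1-\delta)L$ whenever $M\geq M_1$.
\item We have $|\mu-\Max|\leq C/L$.
\item If $n\geq2$, then $M^{1/n}(\Max-\mu)\to2(n-1)\Lambda/n$ as $M\to\infty$. If, in addition, the Maxwell roll $\psi$ is unique up to translations, then
\[
\Max-\mu=\frac{2(n-1)\sigma(\psi)}{\langle\psi^2\rangle\,L}+o\Big(\frac1L\Big).
\]
\end{compactenum}
\end{theorem}

Note that the core radius $R$ in (i) does not depend on $M$, and that (iii) shows that the rate in (ii) is optimal for $n\geq2$.

\subsection{Branches of radial pulses}

We now consider general systems
\begin{equation}\label{general}
u'=f(u,\mu)+\frac{\eps}{r}g(u,\mu),\qquad u\in\R^4,
\end{equation}
where $f$ and $g$ are smooth and $\eps>0$ is arbitrary. The next three hypotheses involve only the orbits of $u'=f(u,\mu)$ for $\mu$ near a fixed value $\mu_*$. They correspond to the assumptions of \cite[Theorem~2.2(ii)]{B}, except that we do not need reversibility.

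\begin{hypothesis}\label{h:rest}
We have $f(0,\mu)=g(0,\mu)=0$, and $f_u(0,\mu_*)$ has two eigenvalues in each of the open left and right half-planes. The equation $u'=f(u,\mu)$ has a smooth conserved quantity $\cH(u,\mu)$ with $\cH(0,\mu)=0$.
\end{hypothesis}

\begin{hypothesis}\label{h:roll}
For $\mu=\mu_*$, the set $\cH^{-1}(0)$ contains a periodic orbit $\gamma_*$ of minimal period $p$ on which $\nabla_u\cH\neq0$, with one Floquet multiplier inside and one outside the unit circle. If $S(h,\mu)$ denotes the mean of $\nabla_u\cH\cdot g$ over the nearby periodic orbit in $\cH^{-1}(h)$, then $S(0,\mu_*)=0$, $S_h(0,\mu_*)<0$, and $S_\mu(0,\mu_*)\neq0$.
\end{hypothesis}

\begin{hypothesis}\label{h:front}
For $\mu=\mu_*$, the manifolds $W^u(\gamma_*)$ and $W^s(0)$ intersect transversely in $\cH^{-1}(0)$ along an orbit $q(r)$.
\end{hypothesis}

Our last hypothesis singles out the solutions that are regular at the origin.

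\begin{hypothesis}\label{h:core}
We are given a family $u(r;a,\mu)$ of solutions of (\ref{general}), defined on maximal intervals $(0,r_\mathrm{max})$, that depends smoothly on $a\in\R^2$ and $\mu$.
\end{hypothesis}

In this setting, a radial pulse is a nonzero member of this family that tends to zero as $r\to\infty$. We call $a$ a \emph{target pattern} if $\dist(u(r;a,\mu_*),\gamma_*)\to0$ as $r\to\infty$. It is \emph{regular} if $\limsup_{r\to\infty}r^{-1}\ln|D_au(r;a,\mu_*)|>0$, which is a transversality condition (see \S\ref{s:branches}). A \emph{target curve} is a smooth embedded arc or loop $a(s)$, $s\in[0,1]$, of regular target patterns along which the convergence to $\gamma_*$ is uniform. The \emph{winding number} $w$ of a loop is the degree of the map that sends $a(s)$ to the point of $\gamma_*$ closest to $u(r;a(s),\mu_*)$, for any large $r$.

Fix a small $\delta>0$ and translate $q$ so that $\dist(q(r),\gamma_*)\leq\delta/2$ for $r\leq0$. A family of radial pulses with plateau lengths $L\to\infty$ is \emph{admissible} if $\mu\to\mu_*$, if $u(L+r)\to q(r)$ uniformly in $r\geq0$, and if $\dist(u(r),\gamma_*)\leq\delta$ on $[R,L]$ for some fixed $R$.

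\begin{theorem}\label{thm:branches}
Assume Hypotheses~\ref{h:rest}--\ref{h:core}, and let $\delta$ be sufficiently small. Statements (i)--(iii) hold for each target curve $a(s)$.
\begin{compactenum}
\item For each large integer $m$, there is a $C^1$ curve $(a_m,\mu_m)(s)$, $s\in[0,1]$, of radial pulses with plateau lengths $L_m(s)=mp+o(m)$. These pulses form an admissible family, and $(a_m,\mu_m)\to(a,\mu_*)$ in $C^1$ as $m\to\infty$.
\item Every admissible sequence whose data converge to an interior point of the target curve eventually lies on these curves.
\item If the target curve is a loop, then curve $m$ continues at $s=1$ into curve $m-w$ at $s=0$. The pulses therefore form an infinite stack of isolas if $w=0$, and $|w|$ unbounded $C^1$ curves if $w\neq0$.
\item Conversely, consider an admissible continuous path of radial pulses along which $a$ and $\sup_r|u|$ stay bounded. Then each limit point of $a$ is a target pattern. If all limit points are regular, they form a loop with $w\neq0$.
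\end{compactenum}
\end{theorem}

Theorem~\ref{thm:branches} complements \cite[Theorem~2.1]{B}, which describes the wide snaking curves below the height $\mathrm{e}^{b/\eps}$. In that regime the phase of the front changes along the branch. Here the front stays close to $q$, and the rolls are added at the center.


\section{Application to the Swift--Hohenberg equation}\label{s:application}

\subsection{Verification of the hypotheses}

\begin{lemma}\label{l:range}
Hypothesis~\ref{h:maxwell} is met if $27/38<\nu^2\leq40$.
\end{lemma}

\begin{proof}
For $U=\alpha\cos x+\alpha^2(\frac\nu2+\frac{\nu}{18}\cos2x)$, we compute $\langle\ell_0[U]\rangle=(\frac{3}{32}-\frac{19\nu^2}{144})\alpha^4+\cO(\alpha^5)$. This is negative for small $\alpha\neq0$, so $\Max>0$. For $\mu=2\nu^2/9-1$, we have $W_\mu=\frac14U^2(U-\frac{2\nu}{3})^2$, and $U=\frac\nu3(1+\alpha\cos x)$ gives
\[
\langle\ell_\mu[U]\rangle=\frac{\nu^4}{324}\Big(1-\Big(1+\frac{9}{\nu^2}\Big)\alpha^2+\frac38\alpha^4\Big).
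\]
This is negative for some $\alpha$ if $(1+9/\nu^2)^2>3/2$, which holds for $\nu^2\leq40$.
\end{proof}

Assume Hypothesis~\ref{h:maxwell} and take $\mu_*=\Max$. Then (\ref{radial}) satisfies Hypothesis~\ref{h:rest} with $\cH=u_2u_4+u_1u_3-u_3^2/2+F_\mu(u_1)$. Hypothesis~\ref{h:core} holds with $a=(U(0),V(0))$, since we can apply the contraction principle near $r=0$ to
\[
U(r)=a_1+\int_0^rt^{-\eps}\int_0^t(V-U)s^\eps\rd s\rd t,\qquad
V(r)=a_2-\int_0^rt^{-\eps}\int_0^t(V+F_\mu'(U))s^\eps\rd s\rd t .
\]
The resulting solutions are power series in $r^2$. If $\gamma_*$ is the orbit of a hyperbolic Maxwell roll $\psi$, then Hypothesis~\ref{h:roll} holds, since \cite[Lemma~3.1]{B} and its proof give $S=0$, $S_h=-1$, and $S_\mu=\langle\psi^2\rangle/2$ at $(0,\Max)$. Hyperbolicity of the roll and Hypothesis~\ref{h:front} remain assumptions.

\subsection{Collapsed snaking}

The radial energy is close to a weighted one-dimensional energy. Indeed,
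\begin{equation}\label{lagr}
\Big(\frac{V^2}{2}+F_\mu(U)\Big)r^\eps=\cL_\mu+\Big(r^\eps UU'+\frac\eps2r^{\eps-1}(U')^2\Big)',\qquad
\cL_\mu(r,U,U',U''):=r^\eps\ell_\mu[U]+\frac\eps2r^{\eps-2}(U')^2 .
\end{equation}
For $U\in\cX$, the differentiated term is integrable against $\mathrm{d}r/r$ near $0$ and against $\mathrm{d}r$ near $\infty$. It therefore vanishes along sequences that tend to $0$ and $\infty$, and $\cE_\mu=\int_0^\infty\cL_\mu\rd r$. Along solutions of (\ref{radial}), the function
\[
\cK(r):=U'\big(\partial_{U'}\cL_\mu-(\partial_{U''}\cL_\mu)'\big)+U''\partial_{U''}\cL_\mu-\cL_\mu
\]
satisfies
\begin{equation}\label{K}
\cK'=-\partial_r\cL_\mu=-\eps r^{\eps-1}\ell_\mu[U]-\frac{\eps(\eps-2)}{2}r^{\eps-3}(U')^2 .
\end{equation}
It equals $-r^\eps\cH(u,\mu)$ at critical points of $U$, and it vanishes at $r=0$ and $r=\infty$ for radial pulses with $\mu>0$. This identity is the source of all our collapse rates.

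\begin{corollary}\label{cor:rate}
Assume Hypothesis~\ref{h:maxwell}, and suppose that the orbit $\gamma_*$ of a Maxwell roll $\psi$ is hyperbolic and satisfies Hypothesis~\ref{h:front}. Then Theorem~\ref{thm:branches} applies to (\ref{radial}) for every $n>1$. Uniformly along the curves in (i), we have
\[
\frac{\langle\psi^2\rangle}{2}(\Max-\mu)=
\begin{cases}
J(a(s))\,L^{1-n}+o(L^{1-n}), & 1<n<2,\\
\big(\sigma_q+J(a(s))\big)L^{-1}+o(L^{-1}), & n=2,\\
(n-1)\,\sigma_q\,L^{-1}+o(L^{-1}), & n>2.
\end{cases}
\]
Here $\sigma_q\geq\sigma(\psi)>0$ is the limit of $\int_x^\infty\ell_{\Max}[q_1]$ as $x\to-\infty$ along the maxima of $q_1$, and $J(a)$ is the limit of $r^\eps\cH(u(r;a,\Max),\Max)$ as $r\to\infty$ along the maxima of the target pattern.
\end{corollary}

For $n=3$, these branches thus eventually lie strictly to the left of the Maxwell point. For $n=2$, the contributions of the interface and of the core have the same order.


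\section{Solutions near the origin}\label{s:origin}

We begin with an interior estimate that uses only the sign of the cubic term.

\begin{lemma}\label{l:interior}
If $y$ solves $y''''+\sum_{j=0}^3b_jy^{(j)}+b_4y^2+y^3=0$ on $[-1,1]$ with $\|b_j\|_{C^2}\leq K$, then $|y^{(j)}(0)|\leq C(K)$ for $0\leq j\leq5$.
\end{lemma}

\begin{proof}
Let $\chi(t)=1-t^2$, multiply the equation by $\chi^8y$, and integrate by parts. Young's inequality and the estimate $\int\chi^6(y')^2\leq C\int(\chi^6|yy''|+\chi^4y^2)$ give
\[
\int\chi^8\big((y'')^2+y^4\big)\leq C\int\big(\chi^4y^2+\chi^8|y|^3\big)\leq\frac12\int\chi^8y^4+C .
\]
Hence $y$ is bounded in $H^2(-\frac12,\frac12)$. It then solves a linear equation with bounded coefficients, which bounds the higher derivatives.
\end{proof}

The same proof works on intervals of any fixed length. For bounded $\mu$, every solution $U$ of (\ref{radial}) on $(0,\infty)$ is therefore bounded in $C^5([1,\infty))$ by a universal constant.

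\begin{lemma}\label{l:regular}
If $U\in\cX$ is a critical point of $\cE_\mu$, then $u$ solves (\ref{radial}) and is continuous at $r=0$ with $u_2(0)=u_4(0)=0$.
\end{lemma}

\begin{proof}
Test functions supported in $(0,\infty)$ give (\ref{radial}). A test function that equals one near the origin shows that $r^\eps V'\to0$ as $r\to0$. The function $r^\eps U'$ also has a limit, which vanishes since $U\in\cX$.

We claim that $|U|\leq Cr^{-\alpha}$ near $0$ for some $0<\alpha<2$ with $3\alpha<n$. The derivative of $r^{\eps-1}(U')^2$ is integrable, so $|U'|\leq Cr^{1-n/2}$, which proves the claim for $n<8$. For $n\geq8$, let $t=\ln r$, $D=\partial_t$, and $y=r^2U$. Then
\[
(D-2)(D-4)(D+n-4)(D+n-6)y+y^3=-r^2\big[2(D-2)(D+n-4)y+(1+\mu)r^2y-\nu y^2\big],
\]
and Lemma~\ref{l:interior} bounds $y$ and its derivatives for $t\leq0$. If $n=8$, then $\int y^4\rd t=\int U^4r^7\rd r<\infty$, so $y\to0$ as $t\to-\infty$. If $n>8$, the coefficients of $D^3$ and $D$ on the left are $2(n-8)$ and $-2(n-8)(3n-14)$. Multiplying by $Dy$ and integrating shows that $Dy\in L^2(-\infty,0)$. Hence the first four derivatives of $y$ tend to zero, so that $8(n-4)(n-6)y+y^3\to0$ and again $y\to0$. In both cases the limiting linear equation is hyperbolic. Thus $y$ decays exponentially as $t\to-\infty$, and the claim follows.

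By variation of constants, a solution of $(1+\Delta)z=\cO(r^{-\beta})$ with $r^\eps z'\to0$ satisfies $z=\cO(1+r^{2-\beta})$, provided $\beta<n$ and $\beta\neq2$. Applying this to $V$ and then to $U$, and increasing $\alpha$ slightly if necessary, we obtain $U=\cO(1+r^{4-3\alpha})$. Since $3\alpha-4<\alpha$, finitely many such steps show that $U$ and $V$ are bounded. Then $U',V'=\cO(r)$.
\end{proof}


\section{Rolls at the Maxwell point}\label{s:rolls}

In \S\ref{s:rolls}--\ref{s:collapse}, we assume Hypothesis~\ref{h:maxwell} and write $\mu_*=\Max$, $\ell=\ell_{\mu_*}$, $W=W_{\mu_*}$, and $X=(U,U')$. For $\mu$ near $\mu_*$, the hypothesis gives
\[
W_\mu(U)=U^2\Big(\frac{1+\mu}{2}-\frac{\nu^2}{9}+\frac14\Big(U-\frac{2\nu}{3}\Big)^2\Big)\geq cU^2 .
\]
We call $U\in H^2(a,b)$ a \emph{Neumann function} if $U'(a)=U'(b)=0$. A \emph{lap} is an interval between consecutive critical points. Neumann functions extend periodically by even reflection, so
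\begin{equation}\label{neumann}
\int_a^b\ell[U]\geq0\qquad\text{if }U'(a)=U'(b)=0 .
\end{equation}
Attaching cubic polynomials that bring $X$ to zero on unit intervals at both ends, we deduce that
\begin{equation}\label{ends}
\int_a^b\ell[U]\geq-C_B\big(|X(a)|^2+|X(b)|^2\big)\qquad\text{if }|X(a)|,|X(b)|\leq B .
\end{equation}
By density, both inequalities hold for $b=\infty$ with $X(\infty)=0$.

\begin{lemma}\label{l:coercive}
There are $c,C>0$ so that the following holds for $\mu$ near $\mu_*$ and $U\in H^2(I)$.
\begin{compactenum}
\item If $1\leq|I|\leq2$, then $\int_I\ell_\mu[U]\geq c\|U\|_{H^2(I)}^2-C\min\{1,\osc_IU\}$.
\item If $|I|\geq1$, then $\int_I\ell[U]\geq-C$.
\item If $|I|\geq1$ and $U$ is monotone, then $\int_I\ell_\mu[U]\geq c\|U\|_{H^2(I)}^2-C$.
\end{compactenum}
\end{lemma}

\begin{proof}
We have $\int_I(U')^2\leq\frac14\int_I(U'')^2+C\int_I(U-y)^2$ for every constant $y$. Taking $y=0$ and using the quartic growth of $W_\mu$ gives (i) with the error $C$. Taking for $y$ a value of $U$ and using $W_\mu\geq cU^2$ gives (i) with the error $C(\osc_IU)^2$.

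For (ii) and (iii), we divide $I$ into pieces with lengths in $[1,2]$. To prove (ii), we discard pieces of positive energy from both ends. By (i), $X$ is bounded at the ends of the remaining interval, and (\ref{ends}) applies. To prove (iii), note that the error in (i) can be absorbed on each piece where $\|U\|_{H^2}$ is large. On the other pieces $|U|$ is bounded, so their oscillations have a bounded sum by monotonicity.
\end{proof}

Next, we fix $\delta_0>0$ small and $N_0$ large so that the following statements hold for $\mu$ near $\mu_*$.
\begin{compactitem}
\item[(P)] A nonzero Neumann function has $\int\ell_\mu>0$ if $|U|\leq\delta_0$ or if its interval has length at most two.
\item[(O)] Let $U$ be a nonzero solution of (\ref{radial}) with $|U|\leq\delta_0$ on an interval $I$, where either $\eps=0$ or $I$ is far from the origin. If $|I|\geq N_0$, then $U'$ changes sign in $I$. If $I=[r_0,\infty)$, then $|u(r)|\leq C\mathrm{e}^{-\eta(r-r_0)}$.
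\end{compactitem}
The first case of (P) follows from $\int\ell_\mu=\int(\frac12(U+U'')^2+F_\mu)$ and $\mu_*>0$, and the second from $\int(U')^2\leq4\pi^{-2}\int(U'')^2$. For (O), note that $U$ and $U'$ solve homogeneous linear equations whose coefficients are close to those of $y''''+2y''+(1+\mu_*)y=0$. The characteristic roots of this equation are neither real nor imaginary. Hence it is hyperbolic and all its nonzero solutions change sign. Roughness of exponential dichotomies and compactness of the unit sphere of initial data give (O).

\begin{lemma}\label{l:compact}
Let $U_j$ be Neumann functions on intervals of length at least one with $\int\ell[U_j]\to0$, and extend them by reflection. Then any translates of the $U_j$ have a subsequence that converges in $C^1_\mathrm{loc}$ to zero or to a Maxwell roll.
\end{lemma}

\begin{proof}
Let $I$ be a bounded interval. It lies in a union $I_j$ of at most $|I|+4$ copies of the interval of $U_j$ that extends at least one unit beyond $I$ on both sides, and the energy of $U_j$ on $I_j$ tends to zero. Lemma~\ref{l:coercive}(ii) gives $\int_I\ell[U_j]\leq C+o(1)$ with $C$ independent of $I$. By Lemma~\ref{l:coercive}(i), a subsequence converges weakly in $H^2_\mathrm{loc}$ to a function $\psi$, and $\int_I\ell[\psi]\leq C$ for all $I$. For $\phi\in C_c^\infty(I)$, inequality (\ref{neumann}) on $I_j$ gives $\int_I(\ell[U_j+\phi]-\ell[U_j])\geq-o(1)$. The integrand is affine in $U_j''$, so we can pass to the limit. Hence $\psi$ is a local minimizer and solves
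\begin{equation}\label{1D}
\psi''''+2\psi''+W'(\psi)=0 .
\end{equation}

Suppose that $\psi'$ changes sign at two points $a<b$. These are limits of critical points of $U_j$. By (\ref{neumann}), applied to the two outer parts of $I_j$, the energy of $U_j$ between these critical points tends to zero. Hence $\int_a^b\ell[\psi]=0$, and $\psi$ minimizes the energy among Neumann functions on $[a,b]$. The natural boundary conditions are $\psi'''(a)=\psi'''(b)=0$, so $\psi$ is even about $a$ and $b$ and is a Maxwell roll. Otherwise $\psi$ is monotone on a half-line. By Lemma~\ref{l:coercive}(iii) it tends to zero there, and (O) shows that $\psi=0$.
\end{proof}

We introduce
\[
A[U]:=\ell[U]+2(U')^2-2(U'')^2,\qquad t_\psi(x):=\int_x^{x_0}\ell[\psi],
\]
where $x_0$ is a critical point of the Maxwell roll $\psi$.

\begin{lemma}\label{l:rolls}
The set of Maxwell rolls is nonempty and compact in $C^4_\mathrm{loc}$, and their periods are bounded. Each Maxwell roll $\psi$ solves (\ref{1D}), lies in $\cH^{-1}(0)$, and satisfies $\max|\psi|>\delta_0$ and $(\psi,\psi')\neq0$. Its critical points are nondegenerate, it is even about each of them, and each lap has zero energy. The periodic functions $\ell[\psi]$, $A[\psi]$, $t_\psi$, and $\psi^4/2-\nu\psi^3/3$ have mean zero.
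\end{lemma}

\begin{proof}
A Maxwell roll minimizes the energy among periodic functions and therefore solves (\ref{1D}). By (\ref{neumann}), each lap has zero energy, and the natural boundary conditions show as above that $\psi$ is even about each critical point. Hence $t_\psi$ is periodic, independent of $x_0$, and odd about $x_0$. Varying the period and the amplitude of $\psi$ gives $\langle(\psi'')^2-(\psi')^2\rangle=0$ and $\langle\psi^4/2-\nu\psi^3/3\rangle=0$. The constant $\cH=\psi'\psi'''-\frac12(\psi'')^2+(\psi')^2+W(\psi)$ has the same mean as $A[\psi]$, which is zero. At critical points we thus have $(\psi'')^2=2W(\psi)$ and $\psi'''=0$, so neither $\psi$ nor $\psi''$ can vanish there. The bound on $\max|\psi|$ follows from (P).

To prove existence, let $\mu_j\uparrow\mu_*$. For each $j$, some trigonometric polynomial $U_j$ has negative energy at $\mu_j$, and so does one of its laps. By (P), this lap is longer than two, and $\max|U_j|>\delta_0$ on it. By Lemma~\ref{l:coercive}(iii), the $H^2$-norm of $U_j$ on the lap is bounded, so its energy at $\mu_*$ tends to zero. We center $U_j$ at the maximum of $|U_j|$ and apply Lemma~\ref{l:compact}. The limit is not zero and is therefore a Maxwell roll. The same argument applies to any sequence of Maxwell rolls. In this case, (\ref{1D}) improves the convergence to $C^4_\mathrm{loc}$, and the periods converge since the critical points of the limit are nondegenerate.
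\end{proof}

\begin{lemma}\label{l:sigma}
The function $\sigma(y)$ in (\ref{sigma}) is continuous and is positive for $y\neq0$. It has the same value at the maximum and the minimum of a Maxwell roll.
\end{lemma}

\begin{proof}
Almost minimizers in (\ref{sigma}) are bounded in $H^2(0,1)$ by Lemma~\ref{l:coercive}, locally uniformly in $y$. Adding multiples of a fixed bump function shows that $\sigma$ is locally Lipschitz. Suppose that $\sigma(y)=0$ with $y\neq0$, and take a minimizing sequence of compactly supported functions. Choose $\delta\in(0,|y|)$ smaller than $|(\psi,\psi')|$ for all Maxwell rolls. Each member of the sequence has a point where $|X|=\delta$, and centering at these points contradicts Lemma~\ref{l:compact}. For the last claim, we attach a lap of the roll, which has zero energy, in front of a competitor.
\end{proof}


\section{Construction of radial pulses}\label{s:construction}

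We write $\cE=\cE_{\mu_*}$, $\cL=\cL_{\mu_*}$, $L_0:=M^{1/n}$, and $E(M):=\inf\{\cE(U):\cM(U)=M\}$. Since $\cE_\mu=\cE_0+\mu\cM/2$, all the $\cE_\mu$ have the same minimizers on $\{\cM=M\}$. We will correct the mass of test functions by changing their amplitude. Let $\cN(U):=\int_0^\infty(U^4/2-\nu U^3/3)r^\eps\rd r$. If $\int(V^2+U^2+U^4)r^\eps\rd r\leq CM$, then
\begin{equation}\label{scaling}
\cE_\mu(tU)=\cE_\mu(U)+(t-1)\big(2\cE_\mu(U)+\cN(U)\big)+\cO\big((t-1)^2M\big),\qquad0\leq t\leq2 .
\end{equation}
Critical points of $\cE_\mu$ satisfy $2\cE_\mu+\cN=0$.

\subsection{Existence of minimizers}

\begin{lemma}\label{l:upper}
We have $E(M)\leq(\Lambda+o(1))L_0^\eps$ as $M\to\infty$.
\end{lemma}

\begin{proof}
Let $\psi$ attain the minimum in (\ref{Lambda}) and have a maximum at zero. Choose a multiple $b$ of its period with $\langle\psi^2\rangle b^n/n=M+\cO(b^\eps)$. Let $U=\psi$ on $[0,b]$, and continue $U$ by a fixed compactly supported function whose energy in (\ref{sigma}) is at most $\sigma(\psi)+\eta$. Since $t_\psi$ has mean zero,
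\begin{equation}\label{rollenergy}
\int_0^br^\eps\ell[\psi]\rd r=\eps\int_0^bs^{\eps-1}t_\psi(s)\rd s=\cO(1+b^{\eps-1}).
\end{equation}
The term $r^{\eps-2}(U')^2$ contributes $o(b^\eps)$, so $\cE(U)\leq(\sigma(\psi)+\eta+o(1))b^\eps$. Moreover, $\cM(U)=M+\cO(b^\eps)$, and $\cN(U)=\cO(b^\eps)$ by Lemma~\ref{l:rolls}. The mass is corrected by a factor $t=1+\cO(1/b)$, which changes the energy by $\cO(b^{\eps-1})$. Finally, we let $\eta\to0$.
\end{proof}

\begin{lemma}\label{l:min}
For large $M$, the infimum $E(M)$ is attained. Each minimizer $U$ is a radial pulse for $\mu=\mu_*-2\lambda$ with $\lambda=\cO(L_0^{-1/2})$. The quantities $\|U\|_{C^5([1,\infty))}$ and $\int_0^1(V^2+U^4)r^\eps\rd r$ are bounded independently of $M$. The function $T(r):=\int_r^\infty\ell[U]$ satisfies
\begin{equation}\label{layer}
\int_0^b\cL\rd r\geq\eps\int_1^bs^{\eps-1}\big(T(s)-T(b)\big)\rd s-C\quad(1\leq b\leq\infty),\qquad\int_1^\infty s^{\eps-1}|X|^2\rd s\leq CL_0^\eps .
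\end{equation}
\end{lemma}

\begin{proof}
We first minimize $\cE_0$ on $\{\cM\leq M\}$. On this set, $\cE_0\geq\int(\frac12V^2+\frac18U^4)r^\eps\rd r-CM$, so minimizing sequences are bounded in $\cX$. A subsequence converges weakly, and locally uniformly on $(0,\infty)$. The cubic term converges, by the bound $|U|\leq Cr^{-\eps/2}$ near infinity and by H\"older's inequality near zero. The other terms are lower semicontinuous, so a minimizer $U$ exists. It is not zero, since $\cE_0(U)\leq E(M)-\mu_*M/2<0$ by Lemma~\ref{l:upper}.

Let $M'=\cM(U)$. The minimizer is a critical point of $\cE_\mu$ for some $\mu\geq0$, and $\mu=0$ if $M'<M$. Testing with $U$ gives $\int(V^2+\mu U^2-\nu U^3+U^4)r^\eps\rd r=0$. Hence $\mu\leq\nu^2/4$ and $\int(V^2+(U')^2+U^4)r^\eps\rd r\leq CM$. Lemmas~\ref{l:interior} and~\ref{l:regular} now apply. The corresponding identity on $[0,1]$ has bounded boundary terms, which gives the bound on $\int_0^1(V^2+U^4)r^\eps\rd r$.

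By (\ref{lagr}), we have $\int_0^1\cL\rd r\geq-C$. Integrating $r^\eps\ell$ by parts on $[1,b]$ and using (\ref{ends}) gives the first part of (\ref{layer}). The second part follows by splitting the integral at $L_0$. Since $T\geq-C|X|^2$ by (\ref{ends}), we obtain $\cE(U)\geq-CL_0^\eps$. The same argument shows that $\cE(tU)\geq-CL_0^\eps$ for $0\leq t\leq2$.

On the other hand, $\cE(U)+\mu_*(M-M')/2\leq E(M)\leq CL_0^\eps$. Hence $M-M'$ and $\cE(U)$ are $\cO(L_0^\eps)$. We have $2\cE(U)+\cN(U)=2\lambda M'$, so (\ref{scaling}) with $t=1\pm L_0^{-1/2}$ gives $\lambda=\cO(L_0^{-1/2})$. In particular $\mu>0$, and therefore $M'=M$. Thus the minimizers on $\{\cM\leq M\}$ and on $\{\cM=M\}$ coincide.
\end{proof}

\subsection{The shape of minimizers}

From now on, $U$ is a minimizer, and limits are taken along sequences with $M\to\infty$. We define the plateau length by
\[
L:=\sup\{r:\ |U(r)|\geq\delta_0\}.
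\]
The positive critical points of $U$ are isolated, since $U$ is analytic, and they are unbounded by (O). Let $\tau(r)$ be the value of $T$ at the first critical point in $[r,\infty)$. By (\ref{neumann}), $\tau$ is nonnegative and nonincreasing, and its jumps are the energies of the laps. By (\ref{ends}) and (\ref{sigma}), we have for $1\leq s\leq r$
\begin{equation}\label{T}
T(r)\geq\tau(r)-C|X(r)|^2,\qquad T(s)\geq T(r)-C,\qquad\tau(r)\geq\sigma(U(r))\ \text{ if }U'(r)=0 .
\end{equation}

\begin{lemma}\label{l:average}
Let $R\to\infty$, and assume that the oscillation of $s\mapsto T(Rs)$ stays bounded on each compact interval $I\subset(0,\infty)$. Then the following is true for each such $I$.
\begin{compactenum}
\item The laps that meet $RI$ have bounded lengths and bounded total energy.
\item If $r\in RI$ and the energy of the laps that meet $[r-N,r+N]$ tends to zero for each $N$, then a subsequence of $U(r+\cdot)$ converges in $C^4_\mathrm{loc}$ to zero or to a Maxwell roll.
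\item The functions $T-\tau$, $\ell[U]$, and $A[U]$, evaluated at $Rs$, converge to zero weakly-$*$ in $L^\infty(I)$.
\item If $\tau(Rs)\to\tau_\infty(s)$ boundedly and $U(Rs)^2\rightharpoonup d_\infty(s)$, then $d_\infty\leq n(\tau_\infty/\Lambda)^{n/\eps}$.
\end{compactenum}
\end{lemma}

\begin{proof}
Consider a subinterval of a slightly enlarged $RI$ on which $U$ is monotone. Lemma~\ref{l:coercive}(iii) bounds $\int U^2$ and hence the measure of $\{|U|>\delta_0\}$. The set $\{|U|\leq\delta_0\}$ is an interval of length at most $N_0$ by (O). This proves (i). Statement (ii) follows from Lemma~\ref{l:compact} and the $C^5$-bound.

Fix $N$ and $\eta>0$. By (i), the set of $r\in RI$ for which the laps meeting $[r-N,r+N]$ have energy larger than $\eta$ has bounded measure. For the other $r$, the function $U$ is close on this window to zero or to a Maxwell roll $\psi$. Away from the ends of the window, the error tends to zero as $M\to\infty$, $\eta\to0$, and $N\to\infty$. Near zero, the functions in (iii) and $U^2$ are small. Near $\psi$, the functions in (iii) are close to $t_\psi$, $\ell[\psi]$, and $A[\psi]$, which have mean zero. In this case, (\ref{T}) and Lemma~\ref{l:sigma} also give $\tau\geq\sigma(\psi)-o(1)$, while (\ref{Lambda}) gives $\langle\psi^2\rangle\leq n(\sigma(\psi)/\Lambda)^{n/\eps}$. Averaging over long windows proves (iii) and (iv).
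\end{proof}

\begin{proposition}\label{p:macro}
Each sequence of minimizers with $M\to\infty$ has a subsequence along which $L/L_0\to s_0$ and, locally on $(0,\infty)$,
\[
\tau(Ls)\to\sigma_0\mathbf{1}_{(0,1)}(s)\ \text{ a.e.},\qquad T(Ls)\rightharpoonup\sigma_0\mathbf{1}_{(0,1)}(s),\qquad U(Ls)^2\rightharpoonup d_0\mathbf{1}_{(0,1)}(s).
\]
Here $d_0s_0^n=n$ and $\sigma_0s_0^\eps=\Lambda$, and $d_0$ lies between the extreme values of $\langle\psi^2\rangle$ over all Maxwell rolls. Furthermore, $\dist(u(Ls),\cP)\to0$ locally uniformly in $s\in(0,1)$.
\end{proposition}

\begin{proof}
By (\ref{layer}) and Lemma~\ref{l:upper}, the nonnegative function $s^{\eps-1}(T+C|X|^2)$ has integral $\cO(L_0^\eps)$ over $[1,\infty)$. Together with (\ref{T}), this gives
\[
\tau(r)\leq C(L_0/r)^\eps,\qquad|T(r)|\leq C+C(L_0/r)^\eps\qquad(r\geq2).
\]
Hence Lemma~\ref{l:average} applies with $R=L_0$. By (\ref{T}) and Lemma~\ref{l:sigma}, we have $|U|<\delta_0$ at all critical points beyond a fixed multiple of $L_0$. Thus $L\leq CL_0$, and $u$ decays exponentially beyond $CL_0$ by (O).

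Along a subsequence, $\tau(L_0s)$ converges to a nonincreasing function $\tau_\infty$, and $U(L_0s)^2\rightharpoonup d_\infty$. No mass is lost at $s=0$ or $s=\infty$, and $T$ is bounded below. The constraint, (\ref{layer}), and Lemmas~\ref{l:upper} and~\ref{l:average} therefore give
\[
\int_0^\infty s^\eps d_\infty\rd s=1,\qquad G(\infty)\leq\Lambda,\qquad\text{where }G(s):=\eps\int_0^st^{\eps-1}\tau_\infty(t)\rd t .
\]
We now use the classical proof of the Sobolev inequality for monotone functions. Monotonicity gives $G(s)\geq s^\eps\tau_\infty(s)$, so
\[
(G^{n/\eps})'=nG^{1/\eps}s^{\eps-1}\tau_\infty\geq ns^\eps\tau_\infty^{n/\eps}\geq\Lambda^{n/\eps}s^\eps d_\infty .
\]
Integration yields $G(\infty)\geq\Lambda$, and we conclude that equality holds throughout. Hence $\tau_\infty=\sigma_0\mathbf{1}_{(0,s_0)}$ and $d_\infty=d_0\mathbf{1}_{(0,s_0)}$, with $d_0s_0^n=n$ and $\sigma_0s_0^\eps=\Lambda$.

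On compact subintervals of $(0,s_0)$ and of $(s_0,\infty)$, the total energy of the laps tends to zero. By Lemma~\ref{l:average}(ii), $u(L_0s)$ is uniformly close to $\cP\cup\{0\}$ there. Since $u$ is continuous and $\cP$ is a compact set that does not contain zero, $u$ is close to only one of $\cP$ and $\{0\}$ on each such interval. The value of $d_\infty$ shows that it is $\cP$ for $s<s_0$ and zero for $s>s_0$. This implies $L/L_0\to s_0$ and the bounds on $d_0$.
\end{proof}

It follows that $C^{-1}\leq L/L_0\leq C$ for all large $M$, and (O) gives the decay estimate in Theorem~\ref{thm:existence}(i).


\section{Collapse onto the Maxwell point}\label{s:collapse}

\subsection{Inserting and removing a roll}

We prove Theorem~\ref{thm:existence}(ii) and~(iii). The idea is to compute $\cK$ inside the plateau in two ways. Identity (\ref{K}) expresses it through $\lambda$ and the interface energy. Minimality forces it to be small, since $\cK$ measures the energy gained by adding or deleting one roll.

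We work along a subsequence as in Proposition~\ref{p:macro}. Fix $0<\alpha<1/10$ and a smooth function $\zeta:[0,\infty)\to[0,1]$ that equals one on $[0,3\alpha]$ and vanishes on $[\frac12,\infty)$. We set
\[
\kappa:=\int_0^1\big(s^{\eps-1}\zeta+s^\eps|\zeta'|+s^\eps(\zeta')^2\big)\rd s\geq\frac{\alpha^\eps}{\eps},\qquad\Theta:=L^{\eps-1}(1+|\lambda|L).
\]
The constants that multiply $\kappa$, $\kappa^2$, or $\alpha^\eps$ below do not depend on $\alpha$ and $\zeta$. All other error terms may depend on them.

\paragraph{Choosing two laps.}
The number of laps in $[\alpha L,2\alpha L]$ is of order $L$, and their total energy tends to zero. Hence there are consecutive laps $[r_1,r_2]$ and $[r_2,r_3]$ in this interval with total energy $e=o(1/L)$. On them, $U$ is close to a Maxwell roll. Let $\omega^2:=e+\lambda^2+L^{-2}$, and note that $L^\eps\omega^2=o(\Theta)$ because $\lambda\to0$.

If $\phi$ is a smooth Neumann function on one of these laps, then (\ref{neumann}) for $U+t\phi$ shows that the first variation of $\int\ell$ in the direction $\phi$ is $\cO(\sqrt e)$. This variation equals $\int(U''''+2U''+W'(U))\phi-[U'''\phi]$, and the integrand is $\cO(|\lambda|+1/L)$ by (\ref{radial}). Thus $U'''(r_j)=\cO(\omega)$ for $j=1,2,3$. The functions $U(r_2+x)$ and $U(r_2-x)$ therefore have initial data that differ by $\cO(\omega)$, and they solve the same equation up to terms of order $1/L$. Since the critical points of rolls are nondegenerate, we conclude that
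\begin{equation}\label{mismatch}
U(r_3)-U(r_1)=\cO(\omega).
\end{equation}

\paragraph{Displacing the outer part.}
Let $\varphi(r)=\pm P\zeta(r/L)$ with $P$ bounded, and let $\bar r\in\{r_1,r_3\}$. We move the graph of $U$ over $[\bar r,\infty)$ by the map $r\mapsto r+\varphi(r)$. The energy of the displaced function is $\int_{\bar r}^\infty G\rd r$, where
\[
G=(1+\varphi')\,\cL_\mu\Big(r+\varphi,\,U,\,\frac{U'}{1+\varphi'},\,\frac{U''}{(1+\varphi')^2}-\frac{U'\varphi''}{(1+\varphi')^3}\Big).
\]
We have $\varphi^{(k)}=\cO(L^{-k})$, and $G\neq\cL_\mu$ only where $r$ is of order $L$. A Taylor expansion, with (\ref{K}) used for the linear terms, gives
\[
G=\cL_\mu-\big(\varphi\cK+r^\eps\varphi'U'U''\big)'+\frac{\eps(\eps-1)}{2}r^{\eps-2}\varphi^2\ell[U]+\eps r^{\eps-1}\varphi\varphi'A[U]+\cO\big(r^\eps(\varphi')^2\big)+o(L^{\eps-2}).
\]
The terms containing $\ell[U]$ and $A[U]$ have integrals $o(L^{\eps-1})$ by Lemma~\ref{l:average}(iii). The displacement therefore changes $\cE_\mu$ by
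\begin{equation}\label{displace}
\pm P\cK(\bar r)+\cO(\kappa L^{\eps-1})+o(L^{\eps-1}).
\end{equation}

\paragraph{Two competitors.}
Both competitors agree with $U$ on $[0,r_1]$. To define $U_+$, we displace $U|_{[r_1,\infty)}$ outward with $P=P_+:=2(r_2-r_1)$ and fill the gap with the lap $[r_1,r_2]$ followed by its mirror image. To define $U_-$, we delete $[r_1,r_3]$ and displace $U|_{[r_3,\infty)}$ inward with $P=P_-:=r_3-r_1$. We then restore continuity by adding $(U(r_1)-U(r_3))\chi(r-r_1)$ for $r\geq r_1$. Here $\chi$ is a fixed smooth function with $\chi(0)=1$ and $\chi'(0)=0$ that vanishes on $[1,\infty)$. All junctions are at critical points, so $U_\pm\in\cX$.

The inserted or deleted pair of laps has energy
\[
r_1^\eps\int\ell_\mu\rd r+\eps r_1^{\eps-1}\int(r-r_1)\ell_\mu\rd r+\cO(L^{\eps-2})=\cO(\alpha^\eps|\lambda|L^\eps)+o(L^{\eps-1}).
\]
Indeed, $\int\ell\leq2e$, and the first moment of $\ell[\psi]$ over a symmetric period of a Maxwell roll vanishes. The first variation of $\int\ell_\mu$ in the direction $\chi$ is $U'''(r_3)+\cO(1/L)=\cO(\omega)$. By (\ref{mismatch}), the correction in $U_-$ thus costs $\cO(L^\eps\omega^2)=o(\Theta)$. Finally, (\ref{K}) gives $\cK(r_3)=\cK(r_1)+o(L^{\eps-1})$. Combining these estimates with (\ref{displace}), we obtain
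\begin{equation}\label{competitors}
\cE_\mu(U_\pm)-\cE_\mu(U)=\pm P_\pm\cK(r_1)+\cO\big(\kappa L^{\eps-1}+\alpha^\eps|\lambda|L^\eps\big)+o(\Theta).
\end{equation}

In passing from $U$ to $U_\pm$, both $\cM$ and $\cN$ change by $\cO(\kappa L^\eps)$. Hence $\cM(tU_\pm)=M$ for some $t=1+\cO(\kappa/L)$. Minimality, (\ref{scaling}), and $2\cE_\mu(U)+\cN(U)=0$ give
\[
0\leq\cE_\mu(tU_\pm)-\cE_\mu(U)=(2t-1)\big(\cE_\mu(U_\pm)-\cE_\mu(U)\big)+\cO(\kappa^2L^{\eps-1}).
\]
Since $P_\pm\geq1$, the two signs in (\ref{competitors}) together yield
\begin{equation}\label{Ksmall}
|\cK(r_1)|\leq C(\kappa+\kappa^2)L^{\eps-1}+C\alpha^\eps|\lambda|L^\eps+o(\Theta).
\end{equation}

\paragraph{Conclusion.}
We integrate (\ref{K}) over $[r_1,\infty)$, write $\ell_\mu=\ell-\lambda U^2$, and use Proposition~\ref{p:macro}. This gives
\begin{align*}
\cK(r_1)&=\eps r_1^{\eps-1}T(r_1)+\eps(\eps-1)\int_{r_1}^\infty r^{\eps-2}T\rd r-\eps\lambda\int_{r_1}^\infty r^{\eps-1}U^2\rd r+\cO(L^{\eps-2})\\
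&=\eps\sigma_0L^{\eps-1}-\lambda d_0(L^\eps-r_1^\eps)+o(\Theta).
\end{align*}
Comparing with (\ref{Ksmall}), we arrive at
\[
|\eps\sigma_0-d_0\lambda L|\leq C(\kappa+\kappa^2)+C\alpha^\eps|\lambda|L+o(1+|\lambda|L).
\]
One fixed small $\alpha$ and one fixed $\zeta$ give $\limsup|\lambda|L\leq C$, with $C$ independent of the subsequence. This proves Theorem~\ref{thm:existence}(ii).

If $\eps\geq1$, let $\zeta$ decrease to zero on $[3\alpha,\sqrt\alpha]$ with $|\zeta'(s)|\leq C/(s|\ln\alpha|)$. Then $\kappa\leq C/|\ln\alpha|$, and letting $\alpha\to0$ gives $\lambda L\to\eps\sigma_0/d_0$. Hence $\lambda L_0\to\eps\sigma_0/(d_0s_0)=\eps\Lambda/n$, which does not depend on the subsequence. If the Maxwell roll is unique, then $d_0=\langle\psi^2\rangle$ and $\sigma_0=\sigma(\psi)$. This proves Theorem~\ref{thm:existence}(iii).

\subsection{The plateau near the core}

To finish the proof of Theorem~\ref{thm:existence}(i), we must exclude defects at radii $1\ll r\ll L$. Applying (\ref{scaling}) to a minimizer gives
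\[
E(M')\leq E(M)+\lambda(M'-M)+C(M'-M)^2/M
\]
for $M'$ near $M$. We now know that $|\lambda|\leq C/L_0$ for all large masses. Taking small steps, we conclude that $|E(M')-E(M)|\leq C|M'-M|/L_0$ for $M/2\leq M'\leq2M$.

Let $2\leq b\leq cL_0$ with $c$ small, and let $\tilde U\in\cX$ agree with $U$ on $[b,\infty)$ and be bounded by a fixed constant on $[0,b]$. The masses of $U$ and $\tilde U$ differ by $\cO(b^n)$, so $\cE(U)\leq\cE(\tilde U)+Cb^n/L_0$. By (\ref{layer}), we obtain
\begin{equation}\label{local}
\eps\int_1^bs^{\eps-1}\big(T(s)-T(b)\big)\rd s\leq\int_0^b\cL(r,\tilde U,\tilde U',\tilde U'')\rd r+\frac{Cb^n}{L_0}+C .
\end{equation}
First, let $\tilde U$ vanish on $[0,b-1]$ and be cubic on $[b-1,b]$. The right-hand side is then $\cO(b^\eps)$. Together with (\ref{T}), this shows that the oscillation of $T$ on $[b/2,b]$ is bounded for $4\leq b\leq cL_0$.

Now let $R\to\infty$ with $R/L_0\to0$. Lemma~\ref{l:average} applies, so there are critical points $b\in[2R,3R]$ for which a subsequence of $U(b+\cdot)$ converges to a function $\psi$ that is zero or a Maxwell roll. Let $\tilde U(r)=\psi(r-b)$ between $b$ and the first critical point of this function in $[2,\infty)$. We join it to zero by a cubic on the preceding unit interval and add $(U(b)-\psi(0))\chi(b-r)$. As in (\ref{rollenergy}), the right-hand side of (\ref{local}) is $o(R^\eps)$. On the left, the integrand is at least $-Cs^{\eps-1}$, and $T(b)=\tau(b)$. Lemma~\ref{l:average}(iii) therefore gives, for each $\eta>0$,
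\[
\int_\eta^2s^{\eps-1}\big(\tau(Rs)-\tau(b)\big)\rd s\leq C\eta^\eps+o(1).
\]
Since $\tau$ is nonincreasing, we find $\tau(R/2)-\tau(b)\to0$. Thus $\dist(u(R),\cP\cup\{0\})\to0$ by Lemma~\ref{l:average}(ii).

As the sequences were arbitrary, for each $\delta>0$ there are $R$ and $c>0$ so that $\dist(u(r),\cP\cup\{0\})<\delta$ for $R\leq r\leq cL_0$. By Proposition~\ref{p:macro}, $u$ is close to $\cP$ on $[cL_0,(1-\delta)L]$ for large $M$. Continuity then rules out the alternative zero on $[R,cL_0]$. This completes the proof of Theorem~\ref{thm:existence}.\qed


\section{Snaking versus isolas}\label{s:branches}

We now prove Theorem~\ref{thm:branches}. As in \cite{B}, we make (\ref{general}) autonomous by introducing $\rho=1/r$, so that $\rho'=-\rho^2$, and we add $\mu'=0$. Instead of $\eps$, we use $\rho$ as the small quantity.

\subsection{Dynamics near the rolls}

Let $\Sigma\subset\R^4$ be a section transverse to $\gamma_*$. After translating $q$, which changes plateau lengths only by a constant, we may assume that $q(0)\in\Sigma$. The return map on $\Sigma\times\R^2$ has a fixed point at $(\gamma_*\cap\Sigma,0,\mu_*)$, with one stable and one unstable eigenvalue and the triple eigenvalue one. The differentials of $(\cH,\rho,\mu)$ are independent and vanish on the two hyperbolic eigenvectors. Hence $v^c=(h,\rho,\mu)$ with $h=\cH$ is a coordinate on the center manifold.

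We use the standard fact that the local center-stable and center-unstable manifolds and their strong foliations are of class $C^k$ for any prescribed finite $k$ \cite{HPS,Fenichel}. Straightening them, and keeping $\mu$ as a coordinate, brings the return map into the form
\begin{equation}\label{normal}
v^s\mapsto A^s(v)v^s,\qquad v^u\mapsto A^u(v)v^u,\qquad v^c\mapsto\Pi(v^c)+B(v)v^sv^u,\qquad v=(v^s,v^u,v^c).
\end{equation}
On $\{v^s=0\}\cup\{v^u=0\}$, the coordinate $v^c$ is the base point of the fiber through $v$. The fibers over $\rho=0$ are the stable and unstable manifolds of the periodic orbits in $\cH^{-1}(h)$. After a cutoff, and in a suitable norm, we may assume that $|A^s|,|1/A^u|\leq\theta$ and $\|D\Pi\|\leq1+\eta$ globally, where $\theta(1+\eta)^3<1$. We take $\delta$ so small that the $\delta$-neighborhood of $\gamma_*$ is not affected by the cutoff.

The next lemma is a version of the estimates in \cite{Deng,Schecter} for maps.

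\begin{lemma}\label{l:shilnikov}
For large $m$ and small $\xi^s,\xi^u$, there is a unique orbit $v_0,\dots,v_m$ of (\ref{normal}) with $v^s_0=\xi^s$, $v^u_m=\xi^u$, and $v^c_0=\xi^c$. It satisfies $|v^s_j|\leq\theta^j|\xi^s|$ and $|v^u_j|\leq\theta^{m-j}|\xi^u|$. The quantities $v^u_0$, $v^s_m$, and $v^c_j-\Pi^j(\xi^c)$, as well as their first derivatives in $\xi$, are exponentially small in $m$.
\end{lemma}

\begin{proof}
Given a sequence $\hat v$, define a new sequence $v$ by $v^c_0=\xi^c$ and
\[
v^s_j=\xi^s\prod_{i<j}A^s(\hat v_i),\qquad v^u_j=\xi^u\prod_{j\leq i<m}A^u(\hat v_i)^{-1},\qquad v^c_{j+1}=\Pi(v^c_j)+B(\hat v_j)v^s_jv^u_j .
\]
The product $v^s_jv^u_j$ is $\cO(\theta^m)$, and its Lipschitz constant in $\hat v$ is $\cO(m\theta^m)$. In the supremum norm, the map $\hat v\mapsto v$ thus has Lipschitz constant $\cO(|\xi^s|+|\xi^u|+m^2\theta^m(1+\eta)^m)$ and is a contraction. Its fixed point has derivative $\cO((1+\eta)^m)$ in $\xi$. Differentiating the three formulas shows that the quantities in question and their derivatives are $\cO(m^2\theta^m(1+\eta)^{3m})$.
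\end{proof}

Let $h_*(\mu)$ be the zero of $S(\cdot,\mu)$ near $h=0$. By Hypothesis~\ref{h:roll}, we have $h_*(\mu_*)=0$ and $h_*'(\mu_*)\neq0$.

\begin{lemma}\label{l:center}
Fix $0<\beta<\min\{1,-\eps S_h(0,\mu_*)\}$. Let $\xi^c$ vary in a compact subset of $\{\rho>0\}$ close to $(0,0,\mu_*)$. Then the iterates $(h_j,\rho_j,\mu)=\Pi^j(\xi^c)$ stay close to $(0,0,\mu_*)$, we have $\rho_j=\cO(1/j)$ and $h_j=h_*(\mu)+\cO(j^{-\beta})$, and $\Pi^j$ converges in $C^1$ to the map $\xi^c\mapsto(h_*(\mu),0,\mu)$.
\end{lemma}

\begin{proof}
During one return, $t=1/\rho$ increases by the return time $P(v^c)$, and $h$ changes by $\eps\rho PS(h,\mu)+\cO(\rho^2)$. With $k=h-h_*(\mu)$, the map $\Pi$ therefore reads
\[
t_{j+1}=t_j+P,\qquad k_{j+1}=(1-\rho_jQ_1)k_j+\rho_j^2Q_2 .
\]
Here $P$, $Q_1$, and $Q_2$ are $C^1$ functions of $v^c$, with $P=p$ and $Q_1=-\eps pS_h$ at the fixed point. Thus $|k_j|\leq\max\{|k_0|,C\rho_0\}$, and $t_j$ grows linearly. Since $\beta P<Q_1$ near the fixed point, we have $t_{j+1}^\beta|k_{j+1}|\leq t_j^\beta|k_j|+Ct_j^{\beta-2}$. This gives the estimate for $h_j$.

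Let a dot denote a directional derivative with respect to $\xi^c$, and set $y_j=\rho_j\dot t_j$. Differentiating the recursion, we find
\begin{align*}
|\dot k_{j+1}|&\leq(1-c\rho_j)|\dot k_j|+C\rho_j(|k_j|+\rho_j)(|y_j|+|\dot\mu|),\\
|y_{j+1}|&\leq(1-c\rho_j)|y_j|+C\rho_j(|\dot k_j|+|\dot\mu|).
\end{align*}
Choose $\vartheta>0$ with $C\vartheta\leq c/2$. If the neighborhood is small enough, then $z_j=|\dot k_j|+\vartheta|y_j|$ satisfies $z_{j+1}\leq(1-c\rho_j/2)z_j+C\rho_j|\dot\mu|$ and is therefore bounded. Since $k_j,\rho_j\to0$ and $\sum\rho_j=\infty$, the first inequality gives $\dot k_j\to0$. Finally, $\dot\rho_j=-\rho_jy_j\to0$.
\end{proof}

\subsection{Matching}

\paragraph{The front.}
The solutions that stay near $u=0$ form the local center-stable manifold of $(0,0,\mu_*)$. It is parametrized by $(\rho,\mu)$ and two stable directions, and its points with $\rho\geq0$ converge to $u=0$. Transporting it backward along $q$ gives a three-dimensional manifold $\mathcal{F}\subset\Sigma\times\R^2$ through $(q(0),0,\mu_*)$. At this point $v^s=0$ and $v^u=:\xi_*\neq0$.

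Consider a tangent vector to $\mathcal{F}$ at this point whose components in the coordinates $(v^s,\rho,\mu)$ of (\ref{normal}) vanish. It is tangent to the union of the unstable manifolds of the periodic orbits at $\mu=\mu_*$, and hence lies in the slice where $r=\infty$ and $\mu=\mu_*$. It is therefore tangent to $W^s(0)\subset\cH^{-1}(0)$, and consequently also to $W^u(\gamma_*)$. By Hypothesis~\ref{h:front}, it vanishes. Thus $\mathcal{F}$ is a graph
\[
v^u=z^u(v^s,\rho,\mu),\qquad h=z^h(v^s,\rho,\mu).
\]
We have $z^h(0,0,\mu)=0$, since a periodic orbit that connects to the rest state lies in $\cH^{-1}(0)$.

\paragraph{The core.}
Near a target pattern, we follow $u(r;a,\mu)$ to one of its crossings $r_0$ of $\Sigma$ with $r_0$ large. We denote the coordinates of this crossing by $(\xi^s,Y,\xi^c)(a,\mu)$. The $\rho$-component of $\xi^c$ is positive, because the fibers over $\rho=0$ fill the part of $\{v^u=0\}$ where $r=\infty$. By (\ref{normal}) and Lemma~\ref{l:center}, the solution with $\mu=\mu_*$ stays near $\gamma_*$ for all $r\geq r_0$ if and only if $Y(a,\mu_*)=0$. In this case it converges to $\gamma_*$, locally uniformly in $a$.

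Along such an orbit, the linearization of (\ref{normal}) is triangular. A tangent vector grows exponentially if its $v^u$-component is not zero, and subexponentially otherwise. Passing between the return map and the flow at fixed $r$ contributes only polynomial factors. Hence a target pattern is regular if and only if $D_aY\neq0$.

Along a target curve, uniform convergence allows us to choose $r_0(s)$ large and continuous in $s$. We use coordinates $a=a(s)+z\,\mathbf{n}(s)$, where $\mathbf{n}$ is a unit normal. Then $Y=0$ and $\partial_zY\neq0$ at $(z,\mu)=(0,\mu_*)$ for all $s$.

\begin{proof}[Proof of Theorem~\ref{thm:branches}]
Let $v$ be the orbit of Lemma~\ref{l:shilnikov} with the data $(\xi^s,\xi^c)(a,\mu)$ and $\xi^u$, and write $v^c_m=(h_m,\rho_m,\mu)$. The solution $u(\cdot;a,\mu)$ follows this orbit and reaches $\mathcal{F}$ after $m$ returns precisely when
\begin{equation}\label{matching}
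Y(a,\mu)=v^u_0,\qquad\xi^u=z^u(v^s_m,\rho_m,\mu),\qquad h_m=z^h(v^s_m,\rho_m,\mu).
\end{equation}
By Lemmas~\ref{l:shilnikov} and~\ref{l:center}, this system converges in $C^1$ as $m\to\infty$ to
\[
Y(a,\mu)=0,\qquad\xi^u=z^u(0,0,\mu),\qquad h_*(\mu)=0 .
\]
For each $s$, the limit system has the solution $(z,\mu,\xi^u)=(0,\mu_*,\xi_*)$. It is nondegenerate because $\partial_zY\neq0$ and $h_*'(\mu_*)\neq0$. Hence, for all large $m$ and all $s$, system (\ref{matching}) has a unique solution in a fixed neighborhood of this point, and this solution converges to it in $C^1$ as a function of $s$. Let $L_m(s)$ be the radius of the $m$th return. The returns are close to the fixed point except near the two ends, where they follow the target pattern and the front. Thus $L_m=mp+o(m)$, and the family is admissible. This proves (i).

The members of an admissible sequence as in (ii) stay in the domain of (\ref{normal}) until they reach $\mathcal{F}$. They therefore solve (\ref{matching}) with $m\to\infty$ and $(z,\mu,\xi^u)\to(0,\mu_*,\xi_*)$. Uniqueness gives (ii).

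Each pulse determines its label $(s,m)$. Indeed, $s$ is a coordinate of $a$, and the $m$th return is the first one with $v^u$ close to $\xi_*$. The only exception occurs where a loop closes. By the definition of $w$, the crossing $r_0(1)$ of the target pattern $a(1)=a(0)$ lies $w$ returns before $r_0(0)$. The labels $(1+s,m)$ and $(s,m-w)$ thus describe the same problem for small $s$, and uniqueness gives (iii).

In the situation of (iv), the set $\Omega$ of limit points of $a$ is compact and connected. For $a\in\Omega$, the solution $u(r;a,\mu_*)$ exists for all $r$ and stays within $\delta$ of $\gamma_*$ for $r\geq R$. Hence $a$ is a target pattern, and $\Omega$ is locally contained in $\{Y(\cdot,\mu_*)=0\}$. If all points of $\Omega$ are regular, this set is a smooth curve of regular target patterns. Then $\Omega$ is a target loop or lies in the interior of a target arc. By (ii), the path eventually lies on the curves from (i). These curves are compact and meet only as described in (iii). As $L\to\infty$ along the path, $\Omega$ must be a loop with $w\neq0$.
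\end{proof}

\subsection{The rate of collapse}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
The hypotheses of Theorem~\ref{thm:branches} were verified in \S\ref{s:application}. We take $\Sigma=\{u_2=0\}$ near a maximum of $\psi$ and choose $\beta=\frac34\min\{1,\eps\}$. The last equation in (\ref{matching}) and Lemma~\ref{l:center} give $\mu-\mu_*=\cO(m^{-\beta})$. The $j$th return occurs at a radius $r_j$ of order $j$, and for $j\geq1$ its distance from the fixed point is at most a multiple of
\[
D_j:=j^{-\beta}+\theta^{m-j}\geq1/j .
\]
The profile $U$ is a Neumann function on $[r_j,r_{j+1}]$. After this interval is rescaled to $[0,p]$, it is $\cO(D_j)$-close to $\psi$ in $C^2$. The roll $\psi$ minimizes $\int\ell$ among Neumann functions on intervals of any length, with minimum zero. Hence $\int\ell[U]=\cO(D_j^2)$ over $[r_j,r_{j+1}]$. The first moment of $\ell[\psi]$ vanishes, so $\int(r-r_j)\ell[U]=\cO(D_j)$. It follows that
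\begin{equation}\label{period}
\int_{r_j}^{r_{j+1}}\partial_r\cL_{\mu_*}\rd r=\cO(j^{\eps-1}D_j^2).
\end{equation}
The same estimate holds for the target pattern with $D_j=j^{-\beta}$. For $\eps\leq1$ it is summable, so (\ref{K}) shows that
\[
J(a)=-\lim_{j\to\infty}\cK(r_j)=\lim_{j\to\infty}\int_0^{r_j}\partial_r\cL_{\mu_*}\rd r
\]
exists, uniformly along the target curve. The limit $\sigma_q$ exists since $q$ converges exponentially to $\gamma_*$, and $\sigma_q\geq\sigma(\psi)$ by (\ref{sigma}) and Lemma~\ref{l:sigma}.

For a pulse, $\cK$ vanishes at both ends. With $\lambda=(\mu_*-\mu)/2$, identity (\ref{K}) therefore gives
\[
\int_0^\infty\partial_r\cL_{\mu_*}\rd r=\eps\lambda\int_0^\infty U^2r^{\eps-1}\rd r=\lambda\langle\psi^2\rangle L^\eps(1+o(1)).
\]
We split the first integral at $r_N$ and $r_{m-N}$, and let $m\to\infty$ and then $N\to\infty$. The outer part is $\eps\sigma_qL^{\eps-1}(1+o(1))$, since the pulse converges to $q$ there. By (\ref{period}), the middle part is
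\[
\cO\Big(\sum_{N\leq j\leq m}j^{\eps-1-2\beta}+m^{\eps-1}\theta^{2N}\Big)=o(1+L^{\eps-1}).
\]
The inner part tends to $J(a(s))$ if $\eps\leq1$, and it is $o(L^{\eps-1})$ if $\eps>1$. Dividing by $L^\eps$ proves the three expansions.
\end{proof}


\section{Discussion}

We proved that the Swift--Hohenberg equation has radial localized rolls of every large size in every dimension, and we located them relative to the Maxwell point. In the plane and in three dimensions, these solutions obey a Gibbs--Thomson law whose constant comes from a one-dimensional variational problem. They minimize the energy among radial functions of the same mass, and we make no claim about their stability under (\ref{SH}).

We did not prove that the minimizers lie on a connected curve, and the energy alone does not appear to force this. By Theorem~\ref{thm:branches}, an unbounded branch with a fixed core radius and a nondegenerate roll, front, and core exists exactly when the target patterns contain a loop with nonzero winding number. Finding this loop for $n=2$ and $\nu=1.6$ would turn Theorem~\ref{thm:branches} into a proof that the upper branch is unbounded. The problem involves neither $L$ nor a varying $\mu$, and the methods of \cite{BDL,BHeL} may be suited to it.

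Our results also suggest an explanation for the intermediate isolas, which we offer only as a heuristic. At a given $L$, the front restricts $\mu$ to the one-dimensional snaking interval. A loop of target patterns restricts $\mu$ to a second interval, which shrinks as $L$ grows. When the second interval contains the first, a branch can run through the whole loop of fronts, as the lower branch does. When the first contains the second, it can run through the whole loop of target patterns, as in Theorem~\ref{thm:branches}. When the intervals overlap only partially, the branch must turn back on both loops, and we expect it to close up.


\begin{thebibliography}{99}\small

\bibitem{Aougab} T.~Aougab, M.~Beck, P.~Carter, S.~Desai, B.~Sandstede, M.~Stadt, and A.~Wheeler. Isolas versus snaking of localized rolls. \emph{J. Dynam. Differential Equations} \textbf{31} (2019) 1199--1222.

\bibitem{Beck} M.~Beck, J.~Knobloch, D.~J.~B. Lloyd, B.~Sandstede, and T.~Wagenknecht. Snakes, ladders, and isolas of localized patterns. \emph{SIAM J. Math. Anal.} \textbf{41} (2009) 936--972.

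\bibitem{BDL} J.~B. van den Berg, G.~W. Duchesne, and J.-P. Lessard. From heteroclinic loops to homoclinic snaking in reversible systems: rigorous forcing through computer-assisted proofs. arXiv:2507.16798.

\bibitem{BHeL} J.~B. van den Berg, O.~H\'enot, and J.-P. Lessard. Constructive proofs for localized radial solutions of semilinear elliptic systems on $\R^d$. arXiv:2211.16445.

\bibitem{B} J.~J. Bramburger, D.~Altschuler, C.~I. Avery, T.~Sangsawang, M.~Beck, P.~Carter, and B.~Sandstede. Localized radial roll patterns in higher space dimensions. \emph{SIAM J. Appl. Dyn. Syst.} \textbf{18} (2019) 1420--1453; arXiv:2203.11345.

\bibitem{BHL} J.~J. Bramburger, D.~J. Hill, and D.~J.~B. Lloyd. Localized patterns. \emph{SIAM Rev.} \textbf{68} (2026) 217--292; arXiv:2404.14987.

\bibitem{Deng} B.~Deng. Homoclinic bifurcations with nonhyperbolic equilibria. \emph{SIAM J. Math. Anal.} \textbf{21} (1990) 693--720.

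\bibitem{Fenichel} N.~Fenichel. Geometric singular perturbation theory for ordinary differential equations. \emph{J. Differential Equations} \textbf{31} (1979) 53--98.

\bibitem{HPS} M.~W. Hirsch, C.~C. Pugh, and M.~Shub. \emph{Invariant Manifolds}. Lecture Notes in Math. 583, Springer, 1977.

\bibitem{LM} A.~Leizarowitz and V.~J. Mizel. One dimensional infinite-horizon variational problems arising in continuum mechanics. \emph{Arch. Rational Mech. Anal.} \textbf{106} (1989) 161--194.

\bibitem{Lloyd} D.~J.~B. Lloyd and B.~Sandstede. Localized radial solutions of the Swift--Hohenberg equation. \emph{Nonlinearity} \textbf{22} (2009) 485--524.

\bibitem{Luckhaus} S.~Luckhaus and L.~Modica. The Gibbs--Thompson relation within the gradient theory of phase transitions. \emph{Arch. Rational Mech. Anal.} \textbf{107} (1989) 71--83.

\bibitem{McCalla} S.~McCalla and B.~Sandstede. Snaking of radial solutions of the multi-dimensional Swift--Hohenberg equation: a numerical study. \emph{Physica D} \textbf{239} (2010) 1581--1592.

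\bibitem{McCalla2} S.~McCalla and B.~Sandstede. Spots in the Swift--Hohenberg equation. \emph{SIAM J. Appl. Dyn. Syst.} \textbf{12} (2013) 831--877.

\bibitem{MPT} V.~J. Mizel, L.~A. Peletier, and W.~C. Troy. Periodic phases in second-order materials. \emph{Arch. Rational Mech. Anal.} \textbf{145} (1998) 343--382.

\bibitem{Peletier} M.~A. Peletier. Sequential buckling: a variational analysis. \emph{SIAM J. Math. Anal.} \textbf{32} (2001) 1142--1168.

\bibitem{PM} Y.~Pomeau and P.~Manneville. Wavelength selection in axisymmetric cellular structures. \emph{J. Physique} \textbf{42} (1981) 1067--1074.

\bibitem{Schecter} S.~Schecter. Exchange lemmas 1: Deng's lemma. \emph{J. Differential Equations} \textbf{245} (2008) 392--410.

\bibitem{Scheel} A.~Scheel. Radially symmetric patterns of reaction-diffusion systems. \emph{Mem. Amer. Math. Soc.} \textbf{165} (2003).

\bibitem{Xie} K.~Xie, J.~Wu, and X.~Xie. Growth and coexistence of localized hexagonal patches in the planar Swift--Hohenberg equation. arXiv:2612.04282.

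\end{thebibliography}

\end{document}
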